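\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\FN}{F^{\mathrm{N}}}
\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\title{The Coarse Nash Bargaining Solutions\\ without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{NN} characterized the coarse Nash solutions by five axioms. This paper deletes two of them, continuity and efficiency, and characterizes all solutions that satisfy the remaining three. These solutions are described by \textit{improving systems}, which are families of sets of improvements. A single set suffices exactly when Sen's $\gamma$ holds for arbitrary unions, and we determine the sets that can occur: the central condition is closure under convergent series. We also show that continuity is nearly redundant. If its chosen sets are closed, then a solution satisfying the three axioms is automatically continuous, unless it refines a weighted Nash solution. Under anonymity there is no exception.
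\end{abstract}

\section{Introduction}

A group that must agree on a utility vector may be unable to rank all the candidates. In the model of \citet{Nash}, it is then natural to let a solution keep every outcome that cannot be clearly improved. \citet{NN} gave this idea an axiomatic foundation. They replaced Arrow's choice axiom with two weaker conditions, the weak Arrow axiom and independence of irrelevant expansions (IIE). Together with scale invariance, efficiency, and continuity, these conditions characterize the \textit{coarse Nash solutions}. Such a solution rejects $x$ when $\log y-\log x\in A$ for some feasible $y$, where $A$ is an open set closed under addition.

Continuity is not a rationality requirement, and it excludes familiar rules. Neither the set of Pareto efficient outcomes nor the Nash solution with a lexicographic tie-breaking rule is continuous. Under the full independence axiom, solutions without continuity are well understood \citep{PV}. This paper asks the corresponding question for the weaker axioms.

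One might expect that deleting continuity only deletes the word ``open.'' This is false in both directions. A set closed under addition may define a solution that violates IIE. Conversely, a solution may satisfy all the other axioms and yet be described by no set $A$ at all. Our answer has three parts, none of which assumes continuity or efficiency.

First, Theorem \ref{thm:system} characterizes all solutions that satisfy the weak Arrow axiom, IIE, and scale invariance. They use a family of standards of improvement, called an \textbf{\textit{improving system}}, and choose the outcomes that are unimprovable by at least one standard. The theorem also covers the case in which the expansion half of the weak Arrow axiom is deleted.

Second, Theorem \ref{thm:single} shows that one standard suffices if and only if Sen's $\gamma$ holds for arbitrary unions. It also identifies the sets that can serve as the standard. Improvements in infinitely many stages must count as improvements, and a fixed loss to one player must not be outweighed by arbitrarily small gains to the others.

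Third, Theorem \ref{thm:closed} is an automatic continuity result. Suppose only that the chosen set in each problem is closed. Then the solution is continuous, or else it merely breaks ties among the maximizers of a weighted Nash product. As a consequence, Nakada and Nakamura's characterization of the anonymous coarse Nash solutions remains true with closedness in place of continuity.

Section \ref{sec:setup} sets up the model, and Section \ref{sec:rat} discusses the rationality axioms. Sections \ref{sec:main} and \ref{sec:closed} present the results. Section \ref{sec:lit} relates them to earlier work, and Section \ref{sec:con} concludes. The longer proofs are in the Appendix.

\section{The bargaining problem}\label{sec:setup}

We use the model of \citet{NN}. The set of players is $N=\{1,\ldots,n\}$ with $n\ge2$, and the disagreement point is $\zero$. We write $x\ge y$ (resp.\ $x\gg y$) if $x_i\ge y_i$ (resp.\ $x_i>y_i$) for all $i$. The product $a\ast x$ and the functions $\log$ and $\exp$ act coordinatewise. Let $\one=(1,\ldots,1)$, and let $\mathbf{e}^i$ be the $i$th unit vector. For a permutation $\pi$ of $N$, let $x_\pi=(x_{\pi(1)},\ldots,x_{\pi(n)})$. A set is \textit{symmetric} if it is invariant under all permutations.

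For $X\subseteq\R^n_{++}$, let $\cmp X=\{y\in\R^n_{++}\mid y\le x\text{ for some }x\in X\}$. A \textit{problem} is a nonempty bounded set $S\subseteq\R^n_{++}$ that is closed relative to $\R^n_{++}$ and satisfies $S=\cmp S$.\footnote{This is how we read the phrase ``compact relative to $\R^n_{++}$'' in \citet{NN}.} It is \textit{finitely generated} if $S=\cmp X$ for a finite set $X$. The set of problems is $\cB$. A \textit{solution} is a map $F$ on $\cB$ with $\emptyset\ne F(S)\subseteq S$. For $w\gg\zero$, the \textbf{weighted Nash solution} $F^w$ chooses all maximizers of $\prod_i x_i^{w_i}$. Equal weights give the \textbf{Nash solution} $\FN$.

In the following axioms, $S$ ranges over $\cB$.

\begin{description}
\item[Scale Invariance.] $F(a\ast S)=a\ast F(S)$ for all $a\in\R^n_{++}$.
\item[Efficiency.] Let $x\in F(S)$ and $y\in S$. Then $y\gg x$ does not hold, and $y\ge x$ implies $y\in F(S)$.
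\item[Anonymity.] If $S$ is symmetric, then so is $F(S)$.
\item[Continuity.] If problems $S^k$ converge to $S$ in the Hausdorff metric, $x^k\in F(S^k)$, and $x^k\to x\in S$, then $x\in F(S)$.
\item[Closedness.] $F(S)$ is closed relative to $\R^n_{++}$.
\end{description}

\textit{Closedness} is the special case of \textit{continuity} in which $S^k=S$ for all $k$. It makes no comparison between different problems.

\section{Rationalizability}\label{sec:rat}

We consider the following consistency conditions, where $S,S',T$ range over $\cB$.

\begin{description}
\item[Chernoff Axiom.] If $S\subseteq S'$, then $F(S')\cap S\subseteq F(S)$.
\item[Weak Dual Chernoff Axiom.] $F(S)\cap F(T)\subseteq F(S\cup T)$.
\item[Independence of Irrelevant Expansions (IIE).] If $F(S')\subseteq S\subseteq S'$, then $F(S)\subseteq F(S')$.
\item[Sen's $\gamma$.] If $S$ is the union of a possibly infinite family of problems $S^\lambda$, then $\bigcap_\lambda F(S^\lambda)\subseteq F(S)$.
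\end{description}

\textbf{\textit{Weak Arrow axiom}} is the conjunction of the first two conditions \citep[Proposition 1]{NN}. The last condition is due to \citet{Sen}, and \textit{weak dual Chernoff axiom} is its finite version.

We first note that the second half of \textit{efficiency} is redundant. The argument adapts that of \citet{Roth}.

\begin{lemma}\label{lem:roth}
Let $F$ satisfy \textit{Chernoff axiom} and \textit{scale invariance}. If $x\in F(S)$, $y\in S$, and $y\ge x$, then $y\in F(S)$.
\end{lemma}

\begin{proof}
Write $x=a\ast y$ with $a\le\one$. Then $x\in a\ast S\subseteq S$, so $x\in F(a\ast S)=a\ast F(S)$.
\end{proof}

Without continuity, an outcome may be rejected from a problem although it survives every pairwise comparison. We therefore record rejections by sets, in logarithmic coordinates. Let $\cC$ be the family of closed subsets of $\R^n$ that are bounded above, including $\emptyset$. For $C\in\cC$, let $\dn C=C-\R^n_+$. This set is closed because $\{c\in C\mid c\ge z\}$ is compact for every $z$. Hence $S(C)=\exp(\dn C)$ is a problem whenever $C\ne\emptyset$. Given a solution $F$, define
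\[
d(C)=\{z\in\R^n\mid \exp z\notin F(S(C\cup\{z\}))\},\qquad
A_F=\{a\in\R^n\mid \zero\in d(\{a\})\}.
\]
Thus, $d(C)$ consists of the points rejected in the presence of $C$, and $A_F$ consists of the improvements revealed by pairwise choices. For $x\in S$, we have $x\in F(S)$ if and only if $\log x\notin d(\log S)$.

\begin{lemma}\label{lem:d}
Let $F$ satisfy \textit{Chernoff axiom} and \textit{scale invariance}, and let $C,C'\in\cC$.
\begin{itemize}
\item[(1)] $d(C+z)=d(C)+z$ for all $z$, and $d(C)=d(\dn C)=\dn d(C)$. If $C\subseteq C'$, then $d(C)\subseteq d(C')$.
\item[(2)] If $C\neq\emptyset$, then $C\not\subseteq d(C)$. Moreover, $d(\emptyset)=\emptyset$.
\item[(3)] Under \textit{IIE}, $C'\subseteq C\cup d(C\cup C')$ implies $d(C\cup C')=d(C)$.
\item[(4)] Under \textit{weak dual Chernoff axiom}, $d(C\cup C')=d(C)\cup d(C')$.
\end{itemize}
\end{lemma}

Part (1) and, under \textit{IIE}, part (3) with a singleton $C'$ give
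\begin{equation}\label{eq:basic}
d(\{c\})=c-A_F,\qquad C-A_F\subseteq d(C),\qquad d(C)-A_F\subseteq d(C).
\end{equation}

\section{The generalized coarse Nash solutions}\label{sec:main}

For any $A\subseteq\R^n$ and $S\in\cB$, let
\[
F^A(S)=\{x\in S\mid (\log S-\log x)\cap A=\emptyset\}.
\]
\citet{NN} call $A$ an \textit{improving set} if it is open, $\R^n_{++}\subseteq A\subseteq\R^n\setminus\R^n_-$, and $A+A\subseteq A$. A \textit{coarse Nash solution} is a solution of the form $F^A$ for an improving set $A$. Their Theorem 1 states that these are exactly the solutions satisfying \textit{weak Arrow axiom}, \textit{IIE}, \textit{scale invariance}, \textit{efficiency}, and \textit{continuity}.

We call a possibly empty set $A\subseteq\R^n$ \textit{monotone} if $A+\R^n_+\subseteq A$ and $\zero\notin A$. Improving sets are monotone, since $a+p=(a-\varepsilon\one)+(p+\varepsilon\one)$ is a sum of two elements of $A$ when $a\in A$, $p\ge\zero$, and $\varepsilon>0$ is small.

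\begin{definition}\label{def:system}
A nonempty family $\cA$ of monotone sets is an \textbf{\textit{improving system}} if it has the following \textit{stopping property}: for all $A\in\cA\cup\{\R^n\}$ and $C\in\cC$ with $C\cap A\ne\emptyset$,
\[
c+A'\subseteq A\setminus C\quad\text{for some }c\in C\cap A\text{ and }A'\in\cA.
\]
It is \textit{directed} if the intersection of any two members contains a member. The \textbf{\textit{generalized coarse Nash solution associated with}} $\cA$ is defined by $F^{\cA}(S)=\bigcup_{A\in\cA}F^A(S)$.
\end{definition}

In words, if an improvement by standard $A$ is feasible, then one can make such an improvement and stop. Stopping is justified by a standard $A'$ whose further improvements are all infeasible and would all still meet the standard $A$. For $\cA=\{A\}$ and singletons $C$, the property reduces to $A+A\subseteq A$.

\begin{theorem}\label{thm:system}
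For every improving system $\cA$, the map $F^{\cA}$ is a solution. Moreover:
\begin{itemize}
\item[(1)] A solution satisfies \textit{Chernoff axiom}, \textit{IIE}, and \textit{scale invariance} if and only if it equals $F^{\cA}$ for an improving system $\cA$.
\item[(2)] A solution satisfies \textit{weak Arrow axiom}, \textit{IIE}, and \textit{scale invariance} if and only if it equals $F^{\cA}$ for a directed improving system $\cA$.
\item[(3)] $F^{\cA}$ satisfies \textit{efficiency} if and only if every member of $\cA$ contains $\R^n_{++}$.
\end{itemize}
\end{theorem}

For a single standard, the stopping property can be replaced with conditions that do not mention feasible sets.

\begin{definition}\label{def:sigma}
A set $A\subseteq\R^n$ is a \textbf{\textit{$\sigma$-improving set}} if (i) it is monotone, (ii) it contains every nonempty finite sum and the sum of every convergent series of its elements, and (iii) $\cl A\cap\R^n_-\subseteq\{\zero\}$.
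\end{definition}

\begin{theorem}\label{thm:single}
The map $A\mapsto F^A$ is a bijection from the $\sigma$-improving sets onto the solutions that satisfy \textit{Chernoff axiom}, \textit{Sen's $\gamma$}, \textit{IIE}, and \textit{scale invariance}. Its inverse is $F\mapsto A_F$.
\end{theorem}

Every solution of the form $F^A$ satisfies \textit{Sen's $\gamma$}, whatever the set $A$ is. This axiom is therefore necessary for a representation by one set. If only its finite version holds, the set $A_F$ still determines the solution up to arbitrarily small perturbations.

\begin{proposition}\label{prop:closure}
Let $F$ satisfy \textit{weak Arrow axiom}, \textit{IIE}, and \textit{scale invariance}, and let $A=A_F$. Then $A$ is $\sigma$-improving, and the following hold for all $S\in\cB$.
\begin{itemize}
\item[(1)] $F(S)\subseteq F^A(S)$, with equality if $S$ is finitely generated.
\item[(2)] A point $x\in S$ belongs to $F^{\inte A}(S)$ if and only if there are problems $S^k\to S$ and points $x^k\in F(S^k)$ with $x^k\to x$.
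\end{itemize}
\end{proposition}

Infinite series play no role when $A$ is open. Indeed, if a subset $B$ of a linear subspace $L$ is closed under addition, then its interior relative to $L$ satisfies
\begin{equation}\label{eq:absorb}
\inte_LB+\cl B\subseteq\inte_LB.
\end{equation}
To see this, write $b+m=(b+m-m')+m'$ with $m'\in B$ close to $m$. Splitting a series into its first term and its tail now shows that a relatively open $B$ contains the sums of its convergent series. We thus recover the theorem of Nakada and Nakamura, together with the exact range of its parameter.

\begin{corollary}\label{cor:cont}
A solution satisfies \textit{weak Arrow axiom}, \textit{IIE}, \textit{scale invariance}, and \textit{continuity} if and only if it equals $F^A$ for an open $\sigma$-improving set $A$. It also satisfies \textit{efficiency} if and only if $A$ is an improving set. An improving set $A$ has $F^A(S)\ne\emptyset$ for all $S\in\cB$ if and only if $\cl A\cap\R^n_-=\{\zero\}$.
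\end{corollary}

The following examples illustrate the new solutions and the limits of representations by one set.

\begin{example}\label{ex:pareto}
The set $\R^n_+\setminus\{\zero\}$ is $\sigma$-improving, and its solution chooses all Pareto efficient outcomes. For $\varepsilon>0$, the set $\{z\mid\sum_iz_i>\varepsilon\}$ is also $\sigma$-improving. Its solution chooses the outcomes whose Nash product is at least $e^{-\varepsilon}$ times the maximum. The first solution violates \textit{continuity}, and the second violates \textit{efficiency}.
\end{example}

\begin{example}
Let $n=2$, $v=(1,-1)$, and $A=\{z\mid z_1+z_2>0\}\cup\{qv\mid q\in\mathbb{Q},\ q>0\}$. This set is closed under addition and satisfies (i) and (iii). The map $F^A$ is a solution, because it chooses the point of $\FN(S)$ that is best for player 1. It satisfies \textit{Chernoff axiom}, \textit{Sen's $\gamma$}, \textit{scale invariance}, and \textit{efficiency}, and its set of revealed improvements is $A$. Since $\sqrt2\,v\notin A$, condition (ii) fails. By Theorem \ref{thm:single}, $F^A$ violates \textit{IIE}.
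\end{example}

\begin{example}
For $\varepsilon>0$, let $A_\varepsilon=\{z\mid z_i+\varepsilon\sum_jz_j>0\text{ for all }i\}$. These open cones are $\sigma$-improving and decrease to $\R^n_+\setminus\{\zero\}$ as $\varepsilon\to0$. Each $\{A_\varepsilon\}$ is an improving system (Appendix \ref{app:single}, Step 2), so the cones form a directed improving system. Its solution $F$ chooses the outcomes that are properly efficient in logarithmic coordinates \citep[cf.][]{Henig}, and $A_F=\R^n_+\setminus\{\zero\}$. For $n=2$, the curve $C=\{(t,-t^2)\mid0\le t\le1\}$ meets every $A_\varepsilon$ but not $A_F$. Hence $F$ rejects $\one$ from $S(C)$, although $\one$ survives every pairwise comparison.
\end{example}

This example suggests that the members of an improving system can always be taken to be closed under addition. The next one shows that they cannot, even under \textit{efficiency} and \textit{closedness}.

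\begin{example}\label{ex:wild}
Let $n=2$. The set $K(S)=\{\log x_1\mid x\in\FN(S)\}$ is compact. Let $m(S)$ be its largest accumulation point, with $m(S)=-\infty$ if $K(S)$ is finite. Define
\[
F(S)=\{x\in\FN(S)\mid\log x_1\ge m(S)-1\}.
\]
This solution satisfies \textit{scale invariance}, \textit{efficiency}, and \textit{closedness}. If $S$ and $T$ have the same maximal Nash product, then $m(S\cup T)=\max\{m(S),m(T)\}$, which gives \textit{weak Arrow axiom}. If $F(S')\subseteq S\subseteq S'$, then $K(S)\subseteq K(S')$ and these sets agree from $m(S')-1$ upward. Hence $m(S)=m(S')$ and $F(S)=F(S')$, which gives \textit{IIE}.

Suppose that $F=\bigcup_{A\in\cA}F^A$ for a family of monotone sets closed under addition, and let $v=(1,-1)$. Since $F$ chooses $\one$ from $S(\{\zero,5v\})$, some $A\in\cA$ omits $5v$. For each $t\in[2,3]$, it then omits $tv$ or $(5-t)v$. Thus $\{t\in[2,3]\mid tv\notin A\}$ is uncountable, so it contains a set $E$ consisting of a sequence of distinct points and its limit. Let $S=S(\{\zero\}\cup\{tv\mid t\in E\})$. Then $\one\in F^A(S)$, whereas $m(S)\ge2$ gives $\one\notin F(S)$. This is a contradiction.
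\end{example}

\section{Closed-valued solutions}\label{sec:closed}

We now ask how much of \textit{continuity} is needed to obtain an open set $A$. With one exception, \textit{closedness} is enough.

\begin{theorem}\label{thm:closed}
Let $F$ satisfy \textit{weak Arrow axiom}, \textit{IIE}, \textit{scale invariance}, and \textit{closedness}. Then at least one of the following holds.
\begin{itemize}
\item[(1)] $F=F^A$ for an open $\sigma$-improving set $A$. In particular, $F$ satisfies \textit{continuity}.
\item[(2)] There is $w\gg\zero$ such that $F(S)\subseteq F^w(S)$ for all $S\in\cB$.
\end{itemize}
\end{theorem}

Under \textit{anonymity}, no tie among Nash outcomes can be broken. The next result extends the inclusion in Proposition 3 of \citet{NN} to solutions that may violate \textit{IIE}, \textit{efficiency}, and \textit{continuity}.

\begin{proposition}\label{prop:anon}
If $F$ satisfies \textit{weak Arrow axiom}, \textit{scale invariance}, and \textit{anonymity}, then $\FN(S)\subseteq F(S)$ for all $S\in\cB$.
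\end{proposition}

\begin{proof}
Let $H=\{z\mid\sum_iz_i=0\}$ and $D_r=\{z\in H\mid\|z\|\le r\}$. For nonzero $u,v\in H$, the numbers $u\cdot v_\pi$ sum to zero over all $\pi$. They are not all equal, as we see by swapping two unequal coordinates of $v$ between two positions where $u$ differs. By compactness, there is $\kappa>0$ with $\min_\pi u\cdot v_\pi\le-\kappa\|u\|\|v\|$ for all $u,v\in H$.

Fix $r>0$ and let $R=r+r/(2\kappa)$. By Lemma \ref{lem:d} (2), there is $v\in D_R\setminus d(D_R)$. By \textit{anonymity}, $\zero\notin d(D_R-v_\pi)$ for all $\pi$. The sets $D_R-v_\pi$ cover $D_r$. Indeed, let $u\in D_r$. If $\|v\|\le r/(2\kappa)$, then $\|u+v\|\le R$. Otherwise, for some $\pi$,
\[
\|u+v_\pi\|^2\le\|v\|^2+\|u\|\,(\|u\|-2\kappa\|v\|)\le R^2.
\]
Lemma \ref{lem:d} (1) and (4) now give $\zero\notin d(D_r)$.

Let $x\in\FN(S)$ and $C=\log S-\log x$, and take $b>0$ with $C\subseteq\dn\{b\one\}$. Each $z\in C$ has a nonpositive coordinate sum. This remains true after all coordinates below $-(n-1)b$ are raised to $-(n-1)b$. Projecting the resulting vector onto $H$ gives a point above $z$ of norm at most $n^{3/2}b$. Thus $C\subseteq\dn D_r$ for some $r$. Hence $\zero\notin d(C)$, that is, $x\in F(S)$.
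\end{proof}

\begin{corollary}\label{cor:anon}
A solution satisfies \textit{weak Arrow axiom}, \textit{IIE}, \textit{scale invariance}, \textit{anonymity}, and \textit{closedness} if and only if it equals $F^A$ for a symmetric open $\sigma$-improving set $A$. With \textit{efficiency} added, these axioms characterize the coarse Nash solutions associated with symmetric improving sets.
\end{corollary}

The Pareto solution of Example \ref{ex:pareto} shows that \textit{closedness} cannot be dropped from Theorem \ref{thm:closed} or Corollary \ref{cor:anon}.

Under \textit{Sen's $\gamma$}, we can also list all the tie-breaking rules in case (2) of Theorem \ref{thm:closed}. Let $w^1,\ldots,w^k$ be nonzero orthogonal vectors with $1\le k\le n$ and $w^1\gg\zero$, and let $L$ be their orthogonal complement. Let $D\subseteq L\setminus\{\zero\}$ be a possibly empty set that is open in $L$ and closed under addition. Starting from $S^0=S$, let $S^j$ be the set of maximizers of $w^j\cdot\log x$ over $S^{j-1}$. The \textbf{\textit{iterated coarse Nash solution}} with these data is
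\[
F(S)=\{x\in S^k\mid(\log S^k-\log x)\cap D=\emptyset\}.
\]

\begin{corollary}\label{cor:iter}
A solution satisfies \textit{Chernoff axiom}, \textit{Sen's $\gamma$}, \textit{IIE}, \textit{scale invariance}, and \textit{closedness} if and only if it equals $F^A$ for an open $\sigma$-improving set $A$ or is an iterated coarse Nash solution.
\end{corollary}

By Example \ref{ex:wild}, \textit{Sen's $\gamma$} cannot be replaced here with its finite version.

\section{Related literature}\label{sec:lit}

The closest work is \citet{NN}, from which we take the model, the combination of axioms, and the description of improvements in logarithmic coordinates. Their proof uses continuity to pass from pairwise choices to arbitrary problems. Our results describe what happens when that step is unavailable. \citet{XY13} study other weakenings of the rationality axioms and combine them with continuity to obtain the weighted Nash solutions.

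Under the full independence axiom, \citet{Kaneko} characterized the Nash solution for non-convex problems using continuity. Results without continuity include \citet{Zhou}, \citet{NY}, \citet{XY06}, and \citet{PV}. Peters and Vermeulen classify the weakly efficient, scale invariant solutions that satisfy this axiom by means of iterated maximization of Nash products; see also \citet{QTW}. Such iterated Nash solutions are the case $D=\emptyset$ of Corollary \ref{cor:iter}. Characterizations without efficiency go back to \citet{Roth}.

The conjunction of \textit{Chernoff axiom} and \textit{IIE} is a form of path independence \citep{Plott}. Representing path-independent choice as a union of simpler rules is due to \citet{AM}; see \citet{Danilov} for an extension. For choice from abstract sets, a recent report \citep{GL} connects path independence with scattered pretopologies. The stopping property is a condition of the same kind, adapted to closed feasible sets and scale invariance.

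Condition (ii) of Definition \ref{def:sigma} is the translation invariant form of $\omega$-transitivity. That notion, and its use with transfinite recursion to find undominated points of compact sets, come from \citet{Gillies}, \citet{Smith}, and \citet{Kukushkin}. Our problems are not compact in logarithmic coordinates, and condition (iii) is exactly the additional requirement. Finally, Proposition \ref{prop:closure} (2) is related to \citet{OR}, who study the closures of translation invariant preorders.

\section{Concluding comments}\label{sec:con}

We have characterized the solutions that satisfy \textit{weak Arrow axiom}, \textit{IIE}, and \textit{scale invariance} with no further hypothesis. The results also locate the role of \textit{continuity}: beyond making chosen sets closed, it only excludes tie-breaking among weighted Nash outcomes.

The description is explicit under \textit{Sen's $\gamma$}, and also under \textit{closedness} outside the tie-breaking case. In general it rests on the stopping property, which we have not reduced to an algebraic condition. Example \ref{ex:wild} shows that families of additive semigroups cannot provide such a reduction.

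\begin{center}
\Large\textbf{Appendix}
\end{center}
\appendix

\section{Proof of Lemma \ref{lem:d}}

(1) The translation formula follows from \textit{scale invariance}, the equality $d(C)=d(\dn C)$ from the definition, and the last claim from \textit{Chernoff axiom}. For $p\ge\zero$, these give $d(C)-p=d(C-p)\subseteq d(\dn C)=d(C)$.

(2) By Lemma \ref{lem:roth}, every nonempty $U\in\cC$ satisfies
\begin{equation}\label{eq:up}
\emptyset\ne\log F(S(U))\subseteq\dn(U\setminus d(U)).
\end{equation}
This proves the first claim. For $U=\{z\}$ it gives $\exp z\in F(S(\{z\}))$, so $d(\emptyset)=\emptyset$.

(3) Let $z\notin d(C)$ and $U=C\cup C'\cup\{z\}$. The hypothesis and (1) give $U\setminus d(U)\subseteq C\cup\{z\}$. By \eqref{eq:up}, $F(S(U))\subseteq S(C\cup\{z\})\subseteq S(U)$. Then \textit{IIE} gives $\exp z\in F(S(U))$, that is, $z\notin d(C\cup C')$. The other inclusion follows from (1).

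(4) Apply \textit{weak dual Chernoff axiom} to $S(C\cup\{z\})$ and $S(C'\cup\{z\})$, and use (1) for the other inclusion. \qed

\section{Proof of Theorem \ref{thm:system}}

\textbf{Step 1}: The if parts.

Let $\cA$ be an improving system and $F=F^{\cA}$. The stopping property with $A=\R^n$ and $C=\log S$ gives a point $\exp c\in F^{A'}(S)$, so $F$ is a solution. Each $F^A$ satisfies \textit{Chernoff axiom} and \textit{scale invariance}, and so does their union.

For \textit{IIE}, let $F(S')\subseteq S\subseteq S'$ and $x\in F^A(S)$ with $A\in\cA$. Suppose that $C=\log S'-\log x$ meets $A$, and take $c$ and $A'$ from the stopping property. Then $y=x\ast\exp c$ lies in $F^{A'}(S')\subseteq S$, and $\log y-\log x\in A$. This contradicts $x\in F^A(S)$. Hence $x\in F^A(S')$.

If $A''\subseteq A\cap A'$, then $F^A(S)\cap F^{A'}(T)\subseteq F^{A''}(S\cup T)$. Thus directedness gives \textit{weak dual Chernoff axiom}.

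\medskip\noindent\textbf{Step 2}: The only-if parts.

Let $F$ satisfy the axioms in (1). Define
\[
\cT=\{T\in\cC\mid T=\dn T,\ \zero\in T\setminus d(T)\},\qquad A_T=\R^n\setminus(T\cup d(T)),
\]
and let $\cA=\{A_T\mid T\in\cT\}$. By Lemma \ref{lem:d}, $\cA$ is a nonempty family of monotone sets, and $A_\emptyset=\R^n$.

Let $x\in S$ and $C=\log S-\log x$. If $x\in F(S)$, then $C\in\cT$ and $x\in F^{A_C}(S)$. Conversely, if $x\in F^{A_T}(S)$ with $T\in\cT$, then $C\subseteq T\cup d(T)$. By Lemma \ref{lem:d} (3), $d(C)\subseteq d(T)$, so $\zero\notin d(C)$ and $x\in F(S)$. Therefore $F=F^{\cA}$.

To verify the stopping property, let $T\in\cT\cup\{\emptyset\}$, let $C\in\cC$ meet $A_T$, and put $U=T\cup C$. If $C\subseteq T\cup d(U)$, then Lemma \ref{lem:d} (3) gives $d(U)=d(T)$ and hence $C\cap A_T=\emptyset$, a contradiction. So there is $c\in C\setminus(T\cup d(U))\subseteq A_T$. Then $T'=\dn U-c$ belongs to $\cT$, and
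\[
c+A_{T'}=\R^n\setminus(\dn U\cup d(U))\subseteq A_T\setminus C.
\]

Under \textit{weak Arrow axiom}, $\cT$ is closed under finite unions by Lemma \ref{lem:d} (4). Since $A_{T\cup T'}\subseteq A_T\cap A_{T'}$, the system is then directed.

\medskip\noindent\textbf{Step 3}: Efficiency.

A monotone set meets $\dn\{\zero,a\}$ if and only if it contains $a$. Hence, for any family $\cA$ of monotone sets and any solution $F$,
\begin{equation}\label{eq:recover}
F=\bigcup_{A\in\cA}F^A\quad\Longrightarrow\quad A_F=\bigcap_{A\in\cA}A.
\end{equation}
By Lemma \ref{lem:roth} and \eqref{eq:basic}, \textit{efficiency} is equivalent to $\R^n_{++}\subseteq A_F$. This proves (3). \qed

\section{Proof of Theorem \ref{thm:single}}\label{app:single}

We use the following variant of Dickson's lemma.

\begin{lemma}\label{lem:dickson}
Let $(z^k)$ be a sequence in $\R^n$ that is bounded above. For every $\varepsilon>0$, there are $k<l$ with $z^l-z^k\le\varepsilon\one$. If the sequence is unbounded, then there is $i\in N$ such that, for every $\varepsilon>0$, there are $k<l$ with $z^l-z^k\le\varepsilon\one-\mathbf{e}^i$.
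\end{lemma}

\begin{proof}
Pass to a subsequence along which every coordinate converges in $[-\infty,\infty)$, with some coordinate $i$ tending to $-\infty$ in the unbounded case. Choose $k$ so that, from $k$ on, each coordinate with a finite limit is within $\varepsilon/2$ of that limit. Then choose $l>k$ with $z^l_j\le z^k_j-1$ for all other coordinates $j$.
\end{proof}

\noindent\textbf{Step 1}: If $F$ satisfies \textit{Chernoff axiom}, \textit{IIE}, and \textit{scale invariance}, then $A=A_F$ is $\sigma$-improving.

Since $-A=d(\{\zero\})$, condition (i) follows from Lemma \ref{lem:d} (1) and (2).

For (ii), let $s$ be a finite sum or the sum of a convergent series of elements of $A$. Let $C'$ consist of $s$ and the partial sums $s^1,s^2,\ldots$. This set is compact. Each of its points other than $s$ is some $s^k\in d(\{s^{k+1}\})$, so $C'\subseteq\{s\}\cup d(C')$. By Lemma \ref{lem:d} (3), $\zero\in d(\{s^1\})\subseteq d(C')=d(\{s\})$. Thus $s\in A$.

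For (iii), suppose that $v\in\cl A\cap\R^n_-$ and $v\ne\zero$. By monotonicity, $v+\varepsilon\one\in A$ for all $\varepsilon>0$. The set
\begin{equation}\label{eq:escape}
C=\{kv-2^{-k}\one\mid k=1,2,\ldots\}
\end{equation}
is closed and bounded above, and its consecutive differences lie in $A$. Hence $C\subseteq d(C)$, contrary to Lemma \ref{lem:d} (2).

\medskip\noindent\textbf{Step 2}: If $A$ is $\sigma$-improving, then $\{A\}$ is an improving system.

Let $C\in\cC$ and $c^0\in C$. Since $A+A\subseteq A$, it suffices to find $c\in C$ with $c-c^0\in A\cup\{\zero\}$ and $(c+A)\cap C=\emptyset$. Suppose that there is no such point. We construct points $c^\alpha\in C$, indexed by the countable ordinals, with $c^\beta-c^\alpha\in A$ whenever $\alpha<\beta$.

At a successor step, choose $c^{\alpha+1}\in(c^\alpha+A)\cap C$. At a countable limit ordinal $\lambda$, take an increasing sequence $\alpha_k$ with supremum $\lambda$. The sequence $(c^{\alpha_k})$ is bounded. Otherwise, Lemma \ref{lem:dickson} and (i) would give $\varepsilon\one-\mathbf{e}^i\in A$ for all $\varepsilon>0$, contrary to (iii). Pass to a convergent subsequence, and let $c^\lambda\in C$ be its limit. For $\alpha<\lambda$ and $\alpha_k>\alpha$, condition (ii) gives
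\[
c^\lambda-c^\alpha=(c^{\alpha_k}-c^\alpha)+\sum_{l\ge k}(c^{\alpha_{l+1}}-c^{\alpha_l})\in A.
\]
This completes the construction.

The points $c^\alpha$ are distinct because $\zero\notin A$. They form an uncountable subset of $\R^n$, so one of them, say $c^\alpha$, has uncountably many of them in each neighborhood. We can therefore choose $\alpha=\beta_0<\beta_1<\cdots$ with $c^{\beta_k}\to c^\alpha$. By (ii), $\zero=\sum_{k\ge0}(c^{\beta_{k+1}}-c^{\beta_k})\in A$, a contradiction.

\medskip\noindent\textbf{Step 3}: The bijection.

Let $A$ be $\sigma$-improving. By Step 2 and Theorem \ref{thm:system}, $F^A$ is a solution satisfying \textit{Chernoff axiom}, \textit{IIE}, and \textit{scale invariance}. It satisfies \textit{Sen's $\gamma$} by its definition, and $A_{F^A}=A$ by \eqref{eq:recover}.

Conversely, let $F$ satisfy the four axioms. The set $A=A_F$ is $\sigma$-improving by Step 1, and $F(S)\subseteq F^A(S)$ by \eqref{eq:basic}. If $x\in F^A(S)$, then $x\in F(\cmp\{x,y\})$ for all $y\in S$. These problems have union $S$, so \textit{Sen's $\gamma$} gives $x\in F(S)$. \qed

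\section{Proofs of Proposition \ref{prop:closure} and Corollary \ref{cor:cont}}

\begin{proof}[Proof of Proposition \ref{prop:closure}]
The set $A$ is $\sigma$-improving by Step 1 of Appendix \ref{app:single}. By Lemma \ref{lem:d} (4), $d(C)=C-A$ for finite $C$. Together with \eqref{eq:basic}, this proves (1).

We next show that
\begin{equation}\label{eq:int}
\inte d(C)=C-\inte A\qquad\text{for all }C\in\cC.
\end{equation}
The right-hand side is an open subset of $d(C)$. Conversely, let $z\in\inte d(C)$, and take $\varepsilon>0$ with $z+2\varepsilon\one\in d(C)$. There is a finite set $C_0\subseteq C$ with $C\subseteq\dn C_0+\varepsilon\one$, since otherwise successive uncovered points would contradict Lemma \ref{lem:dickson}. Hence
\[
z+2\varepsilon\one\in d(C_0+\varepsilon\one)=C_0+\varepsilon\one-A.
\]
So $c-z\in A+\varepsilon\one\subseteq\inte A$ for some $c\in C_0$, which proves \eqref{eq:int}.

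Let $x\in F^{\inte A}(S)$. By \eqref{eq:int}, $\log x\notin\inte d(\log S)$. Since $d(\log S)=\dn d(\log S)$, we have $\log x+\varepsilon\one\notin d(\log S)$ for all $\varepsilon>0$. That is, $e^\varepsilon x\in F(S\cup\cmp\{e^\varepsilon x\})$. Letting $\varepsilon\to0$ gives the sequences in (2).

Conversely, take such sequences, and suppose that $\log y-\log x\in\inte A$ for some $y\in S$. Choose $y^k\in S^k$ with $y^k\to y$. Then $\log y^k-\log x^k\in A$ for large $k$, contrary to (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Under the first three axioms, Proposition \ref{prop:closure} (2) shows that $F$ is continuous if and only if $F=F^{\inte A_F}$. In that case, $A_F=\inte A_F$ by \eqref{eq:recover}. Together with Theorem \ref{thm:single}, this proves the first claim. The second follows from Theorem \ref{thm:system} (3).

An improving set that satisfies (iii) is $\sigma$-improving by \eqref{eq:absorb}, so it defines a solution. If it violates (iii), then $F^A(S(C))=\emptyset$ for the set $C$ in \eqref{eq:escape}.
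\end{proof}

\section{Proofs of Theorem \ref{thm:closed} and its corollaries}

The main step is the following dichotomy. We state it for subspaces so that it can be iterated.

\begin{lemma}\label{lem:dich}
Let $F$ satisfy the axioms of Theorem \ref{thm:closed}, let $L$ be a linear subspace of $\R^n$, and let $B=A_F\cap L$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $d(C)\cap L$ is open in $L$ for every $C\in\cC$ with $C\subseteq L$.
\item[(b)] For some nonzero $w\in L$, $\{z\in L\mid w\cdot z>0\}\subseteq B\subseteq\{z\in L\mid w\cdot z\ge0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) fails, so that $L\ne\{\zero\}$. After a translation, there is $T\in\cC$ with $T\subseteq L$ such that
\[
\zero\in d(T)\cap\cl V,\qquad\text{where }V=L\setminus d(T).
\]
Write $M=\cl B$ and $B^\circ=\inte_LB$. Both $B$ and $M$ are closed under addition. In Steps 2 and 3, $C$ denotes any member of $\cC$ contained in $L$.

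\medskip\noindent\textbf{Step 1}: There is a nonzero $w\in L$ with $w\cdot z\ge0$ for all $z\in M$.

By the separating hyperplane theorem, it suffices to show that $\zero$ is not in the convex hull of $B$. Suppose that $\sum_{j=1}^m\lambda_jb^j=\zero$ with $b^j\in B$ and $\lambda_j>0$. Let $P=\{\sum_jt_jb^j\mid t\in[0,1]^m\}$. Given $p\in P$, subtract a multiple of $\lambda$ from its coefficient vector until some coefficient $t_j$ first vanishes. This does not change $p$, and it shows that $p+b^j\in P$. Hence $P\subseteq d(P)$, contrary to Lemma \ref{lem:d} (2).

\medskip\noindent\textbf{Step 2}: If $y^k\in L\setminus d(C)$ and $y^k\to z\in d(C)$, then there is $j$ such that $y^j-y^k\in B$ for infinitely many $k$.

Let $U=C\cup\{z,y^1,y^2,\ldots\}\in\cC$. By \textit{closedness}, the set $U\setminus d(U)=U\cap\log F(S(U))$ is closed. It does not contain $z$, so it contains $y^k$ for only finitely many $k$. Let $Y$ be the set of these points. Then $U\subseteq C\cup Y\cup d(U)$, and Lemma \ref{lem:d} (3) and (4) give
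\[
d(U)=d(C\cup Y)=d(C)\cup(Y-A_F).
\]
Thus $y^k\in Y-A_F$ for all large $k$. The claim follows because $Y$ is a finite subset of $L$.

\medskip\noindent\textbf{Step 3}: If $z\in d(C)\cap L$, then $z+u\in d(C)$ for all sufficiently small $u\in L\setminus M$.

Otherwise, there are $u^k\in L\setminus M$ with $u^k\to\zero$ and $z+u^k\notin d(C)$. By Step 2, some $j$ has $u^j-u^k\in B$ for infinitely many $k$. Taking the limit gives $u^j\in M$, a contradiction.

\medskip\noindent\textbf{Step 4}: $\zero\in M=\cl B^\circ$ and $B^\circ\subseteq V$.

For $b\in B$, apply Step 3 with $C=\{b\}$ and $z=\zero$. Since $L\setminus M$ is open in $L$, we obtain
\begin{equation}\label{eq:reflect}
b-u\in B^\circ\quad\text{for all sufficiently small }u\in L\setminus M.
\end{equation}
By Step 1, there are arbitrarily small such $u$. Hence $M=\cl B^\circ$. Step 3 with $C=T$ and $z=\zero$ shows that all points of $V$ near $\zero$ lie in $M$, so $\zero\in M$.

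Let $b\in B^\circ$, and choose $y\in V$ so small that $b-y\in B$. If $b\in d(T)$, then \eqref{eq:basic} gives $y\in d(T)$, a contradiction. Thus $b\in V$.

\medskip\noindent\textbf{Step 5}: For every $v\in L$, either $v\in M$ or $-v\in M$.

Suppose that $v,-v\notin M$. Since $M$ is closed and closed under addition, there is $t_0>0$ such that
\begin{equation}\label{eq:line}
tv\notin M\quad\text{whenever }0<|t|\le t_0.
\end{equation}
Indeed, otherwise multiples of the points $tv\in M$ with small $t\neq0$ would approximate $v$ or $-v$.

Fix $t\in(0,t_0]$. By Step 4, there is $a\in B^\circ$ with $\|a\|\le t$ and $a+tv\notin M$. Define
\[
s=\sup\{r\in[0,t]\mid a+rv\in B^\circ\},\qquad y=a+sv.
\]
Then $y\in M$, so $s<t$. Since $B^\circ$ is open in $L$, we have $y\notin B^\circ$. Consequently, $y-rv\in B^\circ\subseteq V$ for arbitrarily small $r>0$. If $y$ were in $d(T)$, this would contradict Step 3 and \eqref{eq:line}. Hence $y\in V$.

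Moreover, $y\notin B+M$. Suppose that $y=b+m$ with $b\in B$ and $m\in M$. By \eqref{eq:reflect} and \eqref{eq:line}, $b+rv\in B^\circ$ for all small $r>0$. Then \eqref{eq:absorb} gives $y+rv\in B^\circ$, contrary to the definition of $s$.

Since $\|y\|\le t(1+\|v\|)$, letting $t\to0$ produces a sequence $y^k\to\zero$ in $(V\cap M)\setminus(B+M)$. Step 2 with $C=T$ now gives $y^j\in B+y^k\subseteq B+M$ for some $j$ and $k$, a contradiction.

\medskip
By Steps 1 and 5, $M$ contains every $z\in L$ with $w\cdot z>0$. For such a point $z$, Step 4 provides $a\in B^\circ$ with $w\cdot(z-a)>0$. Then $z\in B^\circ+M\subseteq B$ by \eqref{eq:absorb}. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Apply Lemma \ref{lem:dich} with $L=\R^n$, and recall that $A=A_F$ is $\sigma$-improving. In case (a), \eqref{eq:int} gives $d(C)=C-\inte A$ for all $C\in\cC$. Thus $A$ is open and $F=F^A$, which is continuous by Corollary \ref{cor:cont}.

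In case (b), $\cl A=\{z\mid w\cdot z\ge0\}$. By condition (iii), this set contains no vector $-\mathbf{e}^i$, so $w\gg\zero$. Since $A$ contains $\{z\mid w\cdot z>0\}$, we have $F(S)\subseteq F^A(S)\subseteq F^w(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anon}]
The if part follows from Corollary \ref{cor:cont} and the symmetry of $A$. Conversely, let $F$ satisfy the axioms. In case (2) of Theorem \ref{thm:closed}, Proposition \ref{prop:anon} gives $\FN(S)\subseteq F(S)\subseteq F^w(S)$. The problem $\{x\gg\zero\mid\sum_ix_i\le1\}$ then forces equal weights, so $F=\FN$. Hence $F=F^A$ for an open $\sigma$-improving set $A$ in both cases.

To prove symmetry, let $a\in A$, and let $C$ consist of $\zero$ and all the points $-a_\pi$. Then $-a\in d(C)$, so \textit{anonymity} gives $-a_\pi\in d(C)$ for all $\pi$. By Lemma \ref{lem:d} (3), $d(C)=d(\{\zero\})=-A$. Thus $a_\pi\in A$. The claim about \textit{efficiency} follows from Corollary \ref{cor:cont}.
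\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iter}]
An iterated coarse Nash solution equals $F^A$ for
\begin{equation}\label{eq:lex}
A=D\cup\{z\notin L\mid\text{the first nonzero entry of }(w^1\cdot z,\ldots,w^k\cdot z)\text{ is positive}\}.
\end{equation}
Conditions (i) and (iii) hold because $w^1\gg\zero$. For (ii), consider a finite sum or convergent series of elements of $A$. If all its terms lie in $D$, then so does the sum, by \eqref{eq:absorb}. Otherwise, let $j$ be the least index such that some term is not orthogonal to $w^j$. The sum is orthogonal to $w^1,\ldots,w^{j-1}$ and has a positive inner product with $w^j$, so it lies in $A$. \textit{Closedness} holds because $S^k$ is compact and $D$ is open in $L$. Theorem \ref{thm:single} and Corollary \ref{cor:cont} now give the if part.

Conversely, let $F$ satisfy the axioms. By Theorem \ref{thm:single}, $F=F^A$ with $A=A_F$. Set $L_0=\R^n$. As long as (a) of Lemma \ref{lem:dich} fails for $L_{j-1}$, take $w^j\in L_{j-1}$ from (b) and set $L_j=\{z\in L_{j-1}\mid w^j\cdot z=0\}$. The process stops at some $k\le n$. By (a) with $C=\{\zero\}$, the set $D=A\cap L_k$ is open in $L_k$. If $k=0$, then $A$ is open. Otherwise, $A$ has the form \eqref{eq:lex}, and $w^1\gg\zero$ as in the proof of Theorem \ref{thm:closed}.
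\end{proof}

\begin{thebibliography}{99}

\bibitem[Aizerman and Malishevski(1981)]{AM} Aizerman, M. A. and A. V. Malishevski (1981). General theory of best variants choice: Some aspects. \textit{IEEE Transactions on Automatic Control} 26, 1030--1040.

\bibitem[arXiv:2612.44633(2026)]{GL} arXiv:2612.44633 (2026). Path-independent choice and monotone G\"odel--L\"ob logic: A preliminary report.

\bibitem[Danilov(2021)]{Danilov} Danilov, V. (2021). Choice functions on posets. arXiv:2101.11965.

\bibitem[Gillies(1959)]{Gillies} Gillies, D. B. (1959). Solutions to general non-zero-sum games. In \textit{Contributions to the Theory of Games IV}, 47--85. Princeton University Press.

\bibitem[Henig(1982)]{Henig} Henig, M. I. (1982). Proper efficiency with respect to cones. \textit{Journal of Optimization Theory and Applications} 36, 387--407.

\bibitem[Kaneko(1980)]{Kaneko} Kaneko, M. (1980). An extension of the Nash bargaining problem and the Nash social welfare function. \textit{Theory and Decision} 12, 135--148.

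\bibitem[Kukushkin(2008)]{Kukushkin} Kukushkin, N. S. (2008). Maximizing an interval order on compact subsets of its domain. \textit{Mathematical Social Sciences} 56, 195--206.

\bibitem[Nakada and Nakamura(2025)]{NN} Nakada, S. and K. Nakamura (2025). The coarse Nash bargaining solutions. arXiv:2511.05019.

\bibitem[Nash(1950)]{Nash} Nash, J. F. (1950). The bargaining problem. \textit{Econometrica} 18, 155--162.

\bibitem[Naumova and Yanovskaya(2001)]{NY} Naumova, N. and E. Yanovskaya (2001). Nash social welfare orderings. \textit{Mathematical Social Sciences} 42, 203--231.

\bibitem[Ok and Riella(2014)]{OR} Ok, E. A. and G. Riella (2014). Topological closure of translation invariant preorders. \textit{Mathematics of Operations Research} 39, 737--745.

\bibitem[Peters and Vermeulen(2012)]{PV} Peters, H. and D. Vermeulen (2012). WPO, COV and IIA bargaining solutions for non-convex bargaining problems. \textit{International Journal of Game Theory} 41, 851--884.

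\bibitem[Plott(1973)]{Plott} Plott, C. R. (1973). Path independence, rationality, and social choice. \textit{Econometrica} 41, 1075--1091.

\bibitem[Qin et al.(2023)]{QTW} Qin, C.-Z., G. Tan, and A. C. L. Wong (2023). On iterated Nash bargaining solutions. \textit{The B.E. Journal of Theoretical Economics}, doi:10.1515/bejte-2022-0095.

\bibitem[Roth(1977)]{Roth} Roth, A. E. (1977). Individual rationality and Nash's solution to the bargaining problem. \textit{Mathematics of Operations Research} 2, 64--65.

\bibitem[Sen(1971)]{Sen} Sen, A. K. (1971). Choice functions and revealed preference. \textit{Review of Economic Studies} 38, 307--317.

\bibitem[Xu and Yoshihara(2006)]{XY06} Xu, Y. and N. Yoshihara (2006). Alternative characterizations of three bargaining solutions for nonconvex problems. \textit{Games and Economic Behavior} 57, 86--92.

\bibitem[Xu and Yoshihara(2013)]{XY13} Xu, Y. and N. Yoshihara (2013). Rationality and solutions to nonconvex bargaining problems: Rationalizability and Nash solutions. \textit{Mathematical Social Sciences} 66, 66--70.

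\bibitem[Zhou(1997)]{Zhou} Zhou, L. (1997). The Nash bargaining theory with non-convex problems. \textit{Econometrica} 65, 681--685.

\end{thebibliography}
\end{document}
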